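\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{\bf An Elementary Proof of the Derivative Formula for Gruschin Type Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using deterministic shifts of Brownian motion and one integration by parts on $\R^d$, we give a short proof of F.-Y. Wang's derivative formula for the semigroup of
$$L=\frac12\Big\{\Delta_x+\Tr\big(\sigma(x)\sigma(x)^*\nabla_y^2\big)\Big\},\qquad (x,y)\in\R^m\times\R^d,$$
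where $\sigma$ is a possibly degenerate $C^1$ matrix field. The proof needs no Malliavin calculus, no control problem and no growth condition on $\sigma$, and it works under a weaker moment assumption than the original one. The gradient estimate for $\sigma$ comparable with $|x|^lI_{d\times d}$ then follows by scaling.
\end{abstract}

\noindent AMS subject classification: 60J60, 60H10.\\
Keywords: Gruschin semigroup, derivative formula, Gaussian integration by parts.

\section{Introduction}

A derivative formula in the sense of Bismut \cite{B} and Elworthy--Li \cite{EL} writes the gradient of a diffusion semigroup as the expectation of the test function times a random weight. For degenerate diffusions, explicit weights are known only for particular models. One of these is the Gruschin type equation
\begin{equation}\label{E}
\begin{cases}\mathrm dX_t=\mathrm dB_t,& X_0=x\in\R^m,\\
\mathrm dY_t=\sigma(X_t)\dd\tilde B_t,& Y_0=y\in\R^d,\end{cases}
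\end{equation}
where $\sigma\in C^1(\R^m;\R^d\otimes\R^d)$ and $B,\tilde B$ are independent Brownian motions on $\R^m$ and $\R^d$.

The weight for \eqref{E} was found by Wang \cite{W}. He reduces the formula to a control problem, solves it with a non-adapted control, shows by moment estimates for stochastic integrals that this control lies in the domain of the Malliavin divergence, and computes its divergence. Fan and Yu \cite{FY} carried the same scheme over to fractional noise when $\nabla\sigma$ is bounded. Wang and Xu \cite{WX} treated the model by a coupling in two steps, which gives a log-Harnack inequality. The purpose of this paper is to prove Wang's formula by elementary means.

Let $P_Tf(x,y)=\E f(X_T,Y_T)$. We write $\|\cdot\|$ for the operator norm, $\nabla_v$ for the derivative in the direction $v$, and $C_b^1$ for the bounded $C^1$ functions with bounded gradient. The assumption of \cite{W} is the following.

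\paragraph{(A)} For all $T>0$ and $x\in\R^m$, the matrix $Q_T=\int_0^T(\sigma\sigma^*)(X_t)\dd t$ is a.s.\ invertible and
$$\E\bigg\{\|Q_T^{-1}\|^2\int_0^T\big(1+\|\sigma(X_t)\|^4+\|\nabla\sigma(X_t)\|^4\big)\dd t\bigg\}<\infty.$$
By the Cauchy--Schwarz inequality, {\bf (A)} implies
\begin{equation}\label{K}
\E K_T<\infty,\qquad\text{where }K_T:=\|Q_T^{-1}\|\int_0^T\big(1+\|\nabla\sigma(X_t)\|^2\big)\dd t.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{T}
Assume {\bf (A)}. Let $T>0$, $f\in C_b^1(\R^{m+d})$ and $v=(v_1,v_2)\in\R^{m+d}$. Then at every $(x,y)\in\R^{m+d}$ the derivative $\nabla_vP_Tf$ exists, and
$$\nabla_vP_Tf(x,y)=\E\{f(X_T,Y_T)M_T\}$$
with the square integrable weight
\begin{align*}
M_T={}&\frac{\la v_1,B_T\ra}{T}-\Tr\bigg(Q_T^{-1}\int_0^T\frac{T-t}T\{(\nabla_{v_1}\sigma)\sigma^*\}(X_t)\dd t\bigg)\\
&+\bigg\la Q_T^{-1}\bigg\{v_2+\int_0^T\frac{T-t}T(\nabla_{v_1}\sigma)(X_t)\dd\tilde B_t\bigg\},\int_0^T\sigma(X_t)\dd\tilde B_t\bigg\ra.
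\end{align*}
\end{thm}

Our proof uses only \eqref{K}, and only at the given pair $(T,x)$. The idea is to split the displacement of the path $X$ as $v_1=\frac tTv_1+\frac{T-t}Tv_1$. The first part is a Cameron--Martin shift and gives the first term of $M_T$. The second part leaves $X_T$ fixed, so it moves only $Y_T$, which is Gaussian given $X$. Integration by parts on $\R^d$ then gives the other two terms.

The ingredients have precedents. The path $\frac tTv_1$ is the first component of the control in \cite{W}. Conditioning on $B$ is used for moment bounds in \cite{W} and for a change of measure in \cite{WX}, and Taniguchi \cite{Ta} represents the heat kernel for $\sigma(x)=|x|^lI_{d\times d}$ as a mixture of Gaussian kernels over Brownian bridges. Lemma \ref{L} below is a form of Stein's identity \cite{S}. Derivative weights are obtained from finite-dimensional Gaussian computations in \cite{CG} for Euler schemes and in \cite{ABBF} for Carnot groups. Finally, the short-time cut-off in the last step of our proof is a deterministic analogue of Thalmaier's localization \cite{Th}.

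The same lemma leads quickly to the gradient estimate of \cite[Corollary 1.2]{W}. We state the lower bound on $\sigma$ in the matrix form in which it is used there.

\begin{cor}\label{C}
Suppose that for some $l\ge1$ and $a,b>0$,
\begin{equation}\label{G}
(\sigma\sigma^*)(x)\ge a^2|x|^{2l}I_{d\times d},\qquad \|\sigma(x)\|+|x|\,\|\nabla\sigma(x)\|\le b|x|^l,\qquad x\in\R^m.
\end{equation}
Then for each $p>1$ there is a constant $C_p$ such that, for all $T,f,v,x,y$ as in Theorem \ref{T},
$$|\nabla_vP_Tf(x,y)|\le C_p(P_T|f|^p)^{1/p}(x,y)\bigg(\frac{|v_1|}{\sqrt T}+\frac{|v_2|}{\sqrt{T(|x|^2+T)^l}}\bigg).$$
\end{cor}

Section 2 contains the whole proof of Theorem \ref{T}, and Section 3 deduces Corollary \ref{C}.

\section{Proof of Theorem \ref{T}}

We begin by recalling the Cameron--Martin formula \cite{CM}. Let $W=C([0,T];\R^m)$. For an absolutely continuous, non-random $h\in W$ with $h_0=0$ and $\|h\|_\HH^2:=\int_0^T|h_t'|^2\dd t<\infty$, put
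$$R(h)=\exp\bigg[\int_0^T\la h_t',\mathrm dB_t\ra-\frac12\|h\|_\HH^2\bigg].$$
Then, for measurable $\Phi:W\to\R$ with $\E\Phi(X)^2<\infty$,
\begin{equation}\label{CM}
\E\Phi(X+h)=\E\{R(h)\Phi(X)\},\qquad \E|R(h)-1|^2=\ee^{\|h\|_\HH^2}-1.
\end{equation}
The other tool is finite-dimensional.

\begin{lem}\label{L}
Let $(Z,U)$ be a Gaussian vector in $\R^d\times\R^d$ such that $\E Z=0$ and $Q=\E ZZ^*$ is invertible. Put $C=\E UZ^*$ and $N=\la Q^{-1}U,Z\ra-\Tr(Q^{-1}C)$. Then for $g\in C_b^1(\R^d)$ and $q\ge1$,
$$\E\la\nabla g(Z),U\ra=\E\{g(Z)N\},\qquad \|N\|_{L^q}^2\le c_{q,d}\|Q^{-1}\|\,\E|U|^2.$$
\end{lem}

\begin{proof}
The vector $V=U-CQ^{-1}Z$ is uncorrelated with $Z$, hence independent of it. Given $V$, consider the vector field $\psi(z)=g(z)(V+CQ^{-1}z)$. Integration by parts against the density of $Z$ gives $\E\dv\psi(Z)=\E\la\psi(Z),Q^{-1}Z\ra$. This is the asserted identity, because
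$$\psi(Z)=g(Z)U,\qquad \dv\psi(Z)=\la\nabla g(Z),U\ra+g(Z)\Tr(Q^{-1}C).$$
Since $N$ is $\la U,Q^{-1}Z\ra$ minus its mean, $\|N\|_{L^q}\le2\|U\|_{L^{2q}}\|Q^{-1}Z\|_{L^{2q}}$. The bound follows, as the $L^{2q}$ and $L^2$ norms of Gaussian vectors are comparable and $\E|Q^{-1}Z|^2=\Tr Q^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $h_t=\frac tTv_1$ and $k_t=\frac{T-t}Tv_1$. For non-random $w,u\in W$, the Wiener integrals
$$Z(w)=\int_0^T\sigma(w_t)\dd\tilde B_t,\qquad U(w,u)=v_2+\int_0^T(\nabla_{u_t}\sigma)(w_t)\dd\tilde B_t$$
are jointly Gaussian. For $z\in\R^d$ set
$$F(w,z)=\E f(w_T,z+Z(w)),\qquad G(w,z;u)=\E\big\la(\nabla_yf)(w_T,z+Z(w)),U(w,u)\big\ra.$$
The functions $\sigma$ and $\nabla\sigma$ are uniformly continuous on bounded sets. Hence, by the It\^o isometry, $F$ and $G$ are jointly continuous, with the uniform norm for $w$ and the $L^2(\mathrm dt)$ norm for $u$. For the same reason, $\theta\mapsto\theta v_2+Z(w+\theta u)$ has the mean square derivative $U(w+\theta u,u)$. As $f\in C_b^1$, the chain rule yields
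\begin{equation}\label{D}
\frac{\mathrm d}{\mathrm d\theta}F(w+\theta u,y+\theta v_2)=G(w+\theta u,y+\theta v_2;u)\qquad\text{if }u_T=0.
\end{equation}

(a) \emph{Integration by parts.} Since $\tilde B$ is independent of $X$, conditioning on $X$ amounts to taking $w=X$ in the Wiener integrals above. Apply Lemma \ref{L} to $(Z(w),U(w,u))$ and $g=f(w_T,z+\cdot)$, at $w=X$. Then $Q=Q_T$, and for $u=k$ we have
$$C=\int_0^T\frac{T-t}T\{(\nabla_{v_1}\sigma)\sigma^*\}(X_t)\dd t,\qquad N=M_T-\frac{\la v_1,B_T\ra}T.$$
So the lemma and \eqref{K} show that $M_T\in L^2$ and
\begin{equation}\label{A1}
\E\{f(X_T,Y_T)M_T\}=\E\Big\{F(X,y)\frac{\la v_1,B_T\ra}T\Big\}+\E G(X,y;k).
\end{equation}
For general $u$ the lemma gives, with a non-random constant $c$,
\begin{equation}\label{A2}
|G(X,z;u)|^2\le cK_T\qquad\text{for all }z\in\R^d\text{ and }\|u\|_\infty\le|v_1|.
\end{equation}

(b) \emph{The shift.} Let $F_\eps=F(X+\eps k,y+\eps v_2)$. Since $h+k\equiv v_1$, \eqref{CM} gives $P_Tf((x,y)+\eps v)=\E\{R(\eps h)F_\eps\}$. Thus
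$$\frac{P_Tf((x,y)+\eps v)-P_Tf(x,y)}\eps=\E\Big\{F_\eps\frac{R(\eps h)-1}\eps\Big\}+\frac{\E(F_\eps-F_0)}\eps.$$
Here $R(\eps h)=\exp[\eps\la v_1,B_T\ra/T-\eps^2|v_1|^2/(2T)]$, and $F_\eps\to F_0$ boundedly. By dominated convergence, the first term on the right tends to the first term on the right of \eqref{A1}. It remains to show that
\begin{equation}\label{goal}
\lim_{\eps\downarrow0}\frac{\E(F_\eps-F_0)}\eps=\E G(X,y;k).
\end{equation}
The left derivative then follows on replacing $v$ by $-v$, because $M_T$ is linear in $v$.

(c) \emph{Passing to the limit.} If $\nabla\sigma$ has polynomial growth, \eqref{goal} is immediate from \eqref{D} and dominated convergence. In general, we cut $k$ off near $t=0$ so that \eqref{CM} applies to it. For $0<\eps<1\wedge T$ let
$$k^\eps_t=\min\Big\{\frac t\eps,\frac{T-t}T\Big\}v_1,\qquad\text{so that }k^\eps=k\text{ on }[\eps,T],\quad\|k^\eps\|_\HH^2\le\frac{2|v_1|^2}\eps.$$
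The paths $X+\eps k$ and $X+\eps k^\eps$ differ only on $[0,\eps]$, and by at most $\eps|v_1|$. On that interval both stay in a fixed ball, where $\sigma$ is Lipschitz, unless $\sup_{t\le\eps}|B_t|>1$. By Doob's inequality the latter event has probability at most $\E|B_\eps|^4=O(\eps^2)$. As $f$ is bounded and Lipschitz, the It\^o isometry gives
$$\E|F_\eps-F(X+\eps k^\eps,y+\eps v_2)|=O(\eps^{3/2})+O(\eps^2).$$
Therefore, by \eqref{D} and \eqref{CM},
$$\frac{\E(F_\eps-F_0)}\eps=\frac1\eps\int_0^\eps\E\big\{R(\theta k^\eps)\,G(X,y+\theta v_2;k^\eps)\big\}\dd\theta+O(\eps^{1/2}),$$
where \eqref{A2} and \eqref{K} justify the use of \eqref{CM} and of Fubini's theorem. Now let $\eps\to0$ with $\theta\in[0,\eps]$ arbitrary. Since $\|\theta k^\eps\|_\HH^2\le2\eps|v_1|^2$, we have $R(\theta k^\eps)\to1$ in $L^2$. By the continuity of $G$ and the domination \eqref{A2}, we also have $G(X,y+\theta v_2;k^\eps)\to G(X,y;k)$ in $L^2$. So the integrand tends to $\E G(X,y;k)$ uniformly in $\theta\in[0,\eps]$, which proves \eqref{goal}.
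\end{proof}

\begin{rem}
In \cite{W} the derivative is taken inside the expectation at the outset. We include step (c) because {\bf (A)} does not make $\nabla_vY_T$ integrable. For example, let $m=d=1$ and $\sigma(x)=\ee^{x^2}$. Let $A$ be the maximum and $H$ the $\frac13$-H\"older seminorm of $t\mapsto X_t^2$ on $[0,T]$. Both have moments of all orders. Integrating near a maximum point gives $Q_T\ge\ee^{2A-2}(T\wedge H^{-3})$, while the time integral in {\bf (A)} is at most $T(2+16A^2)\ee^{4A}$. So {\bf (A)} holds. However, for $T>\frac12$,
$$\E\bigg|\int_0^T\sigma'(X_t)\dd\tilde B_t\bigg|\ge\sqrt{\frac2{\pi T}}\int_0^T\E|\sigma'(X_t)|\dd t=\infty.$$
\end{rem}

\section{Proof of Corollary \ref{C}}

We need negative moments of $Q_T$. After scaling, they come from the following lemma, which takes the place of \cite[Lemma 3.1]{W}.

\begin{lem}\label{L2}
Let $J=\int_0^1|\alpha+\beta B_t|^2\dd t$, where $\alpha\in\R^m$, $\beta\in\R$ and $|\alpha|^2+\beta^2=1$. For every $q>0$, $\E J^{-q}$ is bounded uniformly in $(\alpha,\beta)$.
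\end{lem}

\begin{proof}
Let $\bar B=\int_0^1B_t\dd t$ and $S=\int_0^1|B_t-\bar B|^2\dd t$. Then $J=|\alpha+\beta\bar B|^2+\beta^2S$, and so
$$1\le2|\alpha+\beta\bar B|^2+\beta^2(1+2|\bar B|^2)\le\Big(2+\frac{1+2|\bar B|^2}S\Big)J.$$
It thus suffices to show that $S$ has all negative moments. Let $B^1$ be the first coordinate of $B$. The variables
$$\eta_j=j\pi\int_0^1\sqrt2\cos(j\pi t)B_t^1\dd t=-\int_0^1\sqrt2\sin(j\pi t)\dd B_t^1,\qquad j\ge1,$$
are independent and standard normal. By Bessel's inequality, $S\ge(n\pi)^{-2}\sum_{j=1}^n\eta_j^2$ for every $n$. Taking $n>2q$ gives $\E S^{-q}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $r=\sqrt{|x|^2+T}$ and $\xi_t=X_{Tt}/r$ for $t\in[0,1]$. Then $\xi$ has the law of $\alpha+\beta B$ with $\alpha=x/r$ and $\beta=\sqrt T/r$. Put $J=\int_0^1|\xi_t|^2\dd t$. Every moment of $\|\xi\|_\infty$, and by Lemma \ref{L2} every moment of $J^{-1}$, is bounded uniformly in $(T,x)$. By \eqref{G} and Jensen's inequality,
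$$\|Q_T^{-1}\|\le\frac1{a^2Tr^{2l}J^l},\qquad\int_0^T\|\nabla\sigma(X_t)\|^2\dd t\le b^2Tr^{2l-2}\|\xi\|_\infty^{2l-2}.$$
The first bound and the polynomial growth of $\sigma$ and $\nabla\sigma$ imply {\bf (A)}. Let $q=p/(p-1)$. Applying Lemma \ref{L} conditionally on $X$, as in step (a), we get
$$\|M_T\|_{L^q}\le c\bigg(\frac{|v_1|}{\sqrt T}+\frac{|v_2|+|v_1|\sqrt T\,r^{l-1}}{\sqrt T\,r^l}\bigg)\le2c\bigg(\frac{|v_1|}{\sqrt T}+\frac{|v_2|}{\sqrt T\,r^l}\bigg),$$
where $c$ does not depend on $T$, $x$ or $v$. Theorem \ref{T} and H\"older's inequality finish the proof.
\end{proof}

\end{document}
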